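\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{conv}[thrm]{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\begin{abstract}
We show that the quaternionic analogue of the Lichnerowicz conjecture is false in every dimension $4n\ge12$, even for simply connected homogeneous manifolds. In each of these dimensions there are infinitely many compact, simply connected, nowhere flat quaternionic manifolds on which $SL(n-1,\HH)$ acts as an essential group, that is, without an invariant volume form. We also show that a local form of the conjecture holds: a quaternionic vector field with a non-linearizable zero exists only on a flat manifold.
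\end{abstract}

\title{Essential transformation groups of compact quaternionic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A group of conformal transformations is called essential if it preserves no metric in the conformal class or, equivalently, no volume density. Lichnerowicz conjectured, and Lelong-Ferrand \cite{LF} and Obata \cite{Ob} proved, that a compact Riemannian manifold with an essential conformal group is conformal to the round sphere. The same holds for strictly pseudoconvex CR manifolds \cite{Sch} and for all parabolic geometries of rank one \cite{Fr1,Alt}, the quaternionic contact structures among them. Alt \cite{Alt} extended the notion of an essential group to arbitrary parabolic geometries. For each of them one can therefore ask whether a compact manifold with an essential automorphism group is flat, see \cite{CM,MN}. The answer is negative for conformal structures \cite{Fr2} and for CR structures \cite{CCM} of higher signature. The examples in these two papers have infinite fundamental group. Simple connectivity is a serious restriction in this context: a compact simply connected analytic Lorentzian manifold has a compact conformal group \cite{MP}.

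The subject of this paper is the same question in quaternionic geometry. A manifold $M$ of dimension $4n\ge 8$ is \emph{quaternionic} when it carries a bundle $\cQ\subset End(TM)$, spanned locally by three almost complex structures which multiply as the imaginary quaternion units, and $\cQ$ is parallel for some torsion-free connection. It is \emph{flat} if it is locally isomorphic to $\HP^n$. These manifolds are the higher dimensional counterparts of the half conformally flat Riemannian four-manifolds. The role of the metrics in a conformal class is played by the volume forms, each of which is parallel for exactly one torsion-free connection preserving $\cQ$. Accordingly, a group of quaternionic transformations is \emph{essential} in the sense of \cite{Alt,CM} if it preserves no volume form. The basic example is $PGL(n+1,\HH)$ acting on $\HP^n$.

In dimension four the Ferrand--Obata theorem leaves only $\HP^1=S^4$. In higher dimensions, \v Cap and Melnick \cite{CM} and Melnick and Neusser \cite{MN} obtained flatness from the existence of a non-trivial quaternionic vector field which vanishes at a point together with its linear part. Our main result shows that an essential group alone does not force flatness, even if the group is simple and the manifold is simply connected.

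\begin{thrm}\label{t:main1}
For all integers $n\ge3$ and $b\ge0$ there is a compact simply connected quaternionic manifold $M$ of dimension $4n$, with second Betti number $b$, which has the following properties.
\begin{enumerate}[i)]
\item No non-empty open subset of $M$ is flat.
\item The group $SL(n-1,\HH)$ acts on $M$ by quaternionic transformations, with kernel contained in $\{\pm1\}$.
\item Every subgroup of $SL(n-1,\HH)$ with non-compact closure is essential. Moreover, such a subgroup preserves no torsion-free connection with symmetric Ricci tensor.
\end{enumerate}
For $b=0$ one can take $M=(SU(3)\times S^{4n-5})/Sp(1)$, with a homogeneous quaternionic structure.
\end{thrm}

The group cannot be enlarged to $SL(n,\HH)$. Indeed, Kruglikov, Winther and Zalabov\'a \cite{KWZ} proved that the symmetry algebra of a non-flat quaternionic $4n$-manifold has dimension at most $4n^2-4n+9$, and for $n\ge3$ this is less than $\dim SL(n,\HH)=4n^2-1$.

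The second result shows that the failure of rigidity is a global phenomenon. It needs no compactness and no assumption on the linear part of the vector field.

\begin{thrm}\label{t:main2}
Let $M$ be a quaternionic manifold of dimension $4n\ge8$ which is not flat, and let $X$ be a quaternionic vector field vanishing at a point $p$. Then $X$ is linear in suitable coordinates centered at $p$, and it preserves a quaternionic connection in a neighborhood of $p$.
\end{thrm}

For integrable structures this contains the flatness results of \cite{CM,MN} quoted above. It is the quaternionic counterpart of the theorem of Frances and Melnick \cite{FM} on conformal vector fields of analytic Lorentzian manifolds.

\begin{cor}\label{c:HP}
A compact simply connected quaternionic manifold which admits a quaternionic vector field with a non-linearizable zero is isomorphic to $\HP^n$.
\end{cor}

Two limits of these results should be noted. Theorem \ref{t:main1} does not cover dimension eight. Also, the groups in our examples do preserve a quaternionic connection, whose Ricci tensor is not symmetric, see Section \ref{ss:conn}. We do not decide whether the automorphism group of every compact non-flat quaternionic manifold preserves some quaternionic connection.

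Both proofs take place on a hypercomplex manifold of dimension $4n+4$ lying over $M$, which carries a solution of the overdetermined equation $DE=\Id$ for its Obata connection $D$. The building blocks of Theorem \ref{t:main1} are known. The passage between such cones and quaternionic manifolds is due to Salamon \cite{Sa}, Swann \cite{Sw} and Pedersen, Poon and Swann \cite{PPS}. Dividing a product of two cones by $\HH^*$ is Swann's join \cite{Sw}. The hypercomplex circle bundles which we use come from Joyce's twisting construction \cite{J} and from the work of Boyer, Galicki and Mann \cite{BGM}. Compact homogeneous quaternionic manifolds were also constructed in \cite{J}. The new point is that a twisted cone can be compact and simply connected, and that its join with the flat cone $\HH^k\setminus\{0\}$ is then compact and retains all linear symmetries of the flat factor. For Theorem \ref{t:main2} we show that, at a non-linearizable zero, a non-zero covariant derivative of the curvature of $D$ would produce Jordan chains of arbitrary length in a finite dimensional space.

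\begin{conv}
The following conventions hold in the whole paper.
\begin{enumerate}[a)]
\item Manifolds are smooth, connected and without boundary.
\item The indices $s,t$ run over $\{1,2,3\}$.
\item $\HH^*=\R_+\times Sp(1)$ is the group of non-zero quaternions. It acts on the right, while matrices act on the left.
\item For a hypercomplex structure $(I_1,I_2,I_3)$, we write $\cA$ for the algebra of linear combinations of $\Id,I_1,I_2,I_3$ with constant real coefficients.
\end{enumerate}
\end{conv}

\section{Preliminaries}

\subsection{Hypercomplex cones}
A hypercomplex structure on a manifold $U$ consists of three integrable complex structures with $I_1I_2=-I_2I_1=I_3$. The Obata connection $D$ is the unique torsion-free connection for which they are parallel. In particular, $D$ does not change if the triple is rotated by a constant element of $SO(3)$. For every vector field $X$ we have
\begin{equation}\label{e:lie}
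\mathcal L_XI_t=-[DX,I_t],
\end{equation}
where $DX$ is the endomorphism $Y\mapsto D_YX$.

We call $U$ a \emph{hypercomplex cone} if it is equipped with a vector field $E$, the \emph{Euler field}, such that
\begin{equation}\label{e:euler}
DE=\Id
\end{equation}
and the four fields $E$, $I_sE$ are complete. We allow $U$ to be compact. For $c,c'\in\cA$, equation \eqref{e:euler} gives $D(cE)=c$, hence $[cE,c'E]=(c'c-cc')E$. Since $\HH^*$ is simply connected, there is a right action of $\HH^*$ on $U$ for which the quaternions $1,i,j,k$ generate the fields $E,-I_1E,-I_2E,-I_3E$. By \eqref{e:lie},
\begin{equation}\label{e:rot}
\mathcal L_EI_t=0,\qquad \mathcal L_{I_sE}I_t=-[I_s,I_t].
\end{equation}
Thus $\HH^*$ acts on the triple $(I_1,I_2,I_3)$ by constant rotations, and therefore preserves $D$. An \emph{automorphism} of the cone is a diffeomorphism preserving $E$ and each $I_s$. It preserves $D$ and commutes with $\HH^*$.

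The flat cone is $\HH^k\setminus\{0\}$, where $I_1,I_2,I_3$ are the right multiplications by the negatives of the three imaginary units and $E$ is the position vector. The action of $\HH^*$ is right multiplication, and $GL(k,\HH)$ acts by automorphisms. A product of two cones is a cone, with the sum of the Euler fields and the diagonal action of $\HH^*$.

\subsection{Quaternionic manifolds}\label{ss:quat}
We refer to \cite{Sa,AM,PPS} for the facts in this subsection. A \emph{quaternionic connection} on $(M,\cQ)$ is a torsion-free connection preserving $\cQ$. A transformation or a vector field is \emph{quaternionic} if it preserves $\cQ$.

Every quaternionic manifold $M$ is the base of a natural principal bundle $\pi:U(M)\to M$ with group $\HH^*/\{\pm1\}$, the \emph{Swann bundle}. Its total space is a hypercomplex cone whose $\HH^*$-action is the principal one, and its complex structures project to bases of $\cQ$. Quaternionic vector fields lift to vector fields which preserve $E$ and each $I_s$. The manifold $M$ is flat if and only if the Obata connection of $U(M)$ is flat.

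The twistor construction recovers a hypercomplex manifold locally as the space of real twistor lines. Hence a hypercomplex structure and its Obata connection are real analytic in a suitable atlas. In particular, a quaternionic manifold which is flat on a non-empty open set is flat.

Finally, local quaternionic transformations of $\HP^n$ extend to elements of $PGL(n+1,\HH)$. The developing map then shows that a compact simply connected flat quaternionic manifold is isomorphic to $\HP^n$.

\subsection{3-Sasakian manifolds}\label{ss:3sas}
A compact Riemannian manifold $(S,g)$ is 3-Sasakian if the metric $dr^2+r^2g$ on $C=\R_+\times S$ is hyper-K\"ahler. In this case $D$ is the Levi-Civita connection and $C$ is a hypercomplex cone with $E=r\partial_r$. We use two known results, both of which are also treated in \cite[Chapter 13]{BG}.
\begin{enumerate}[i)]
\item \cite{GS} If $F$ is a harmonic 2-form on a compact 3-Sasakian manifold $S$, then its pull-back to $C$ is of type $(1,1)$ for each $I_s$. In particular,
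\begin{equation}\label{e:F}
F(cE,\cdot)=0,\qquad c\in\cA .
\end{equation}
\item \cite{BGMR} For each $l\ge1$ there is a compact simply connected 3-Sasakian 7-manifold with second Betti number $l$. For $l=1$ one can take the homogeneous 3-Sasakian manifold $SU(3)/U(1)$, where $U(1)=\{\mathrm{diag}(z,z,z^{-2})\}$.
\end{enumerate}

\section{The Euler field and the quaternionic quotient}

We first note that equation \eqref{e:euler} can be checked without computing the Obata connection.

\begin{lemma}\label{l:crit}
A vector field $E$ on a hypercomplex manifold which satisfies \eqref{e:rot} also satisfies \eqref{e:euler}.
\end{lemma}

\begin{proof}
Put $B=DE$. By \eqref{e:lie}, the first equation of \eqref{e:rot} says that $B$ commutes with each $I_t$. Since $D(I_1E)=I_1B$, the second one gives $[I_1B,I_2]=[I_1,I_2]$. This reads $2I_3B=2I_3$, so $B=\Id$.
\end{proof}

The next lemma is the inverse of the Swann bundle construction, cf.\ \cite{PPS}. We give the proof because we need the resulting connections.

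\begin{lemma}\label{l:quot}
Let $U$ be a hypercomplex cone of dimension $4n+4\ge12$. Suppose that $\HH^*$, or $\HH^*/\{\pm1\}$, acts freely and properly, and let $\pi:U\to M$ be the quotient map.
\begin{enumerate}[i)]
\item The complex structures of $U$ project to a quaternionic structure $\cQ$ on $M$. Automorphisms of $U$ induce quaternionic transformations of $M$.
\item Let $\cH\subset TU$ be a complement of $\ker\pi_*$ which is invariant under $\cA$ and under $\HH^*$, and let $X^h$ denote the lift to $\cH$ of a vector field $X$ on $M$. Then
\begin{equation}\label{e:nabla}
\nabla_XY=\pi_*(D_{X^h}Y^h)
\end{equation}
is a quaternionic connection.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertical space $\ker\pi_*=\cA E$ is $\cA$-invariant. Hence at each $u\in U$ the $I_s$ induce a quaternionic triple on $T_{\pi(u)}M$. The group $\HH^*$ only rotates the $I_s$, so the span of this triple depends only on $\pi(u)$. This defines $\cQ$, which is clearly preserved by the maps induced by automorphisms of $U$.

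A complement $\cH$ as in ii) exists. Indeed, since the action is proper, there is an invariant Riemannian metric $h$ on $U$. The metric $h+\sum_sh(I_s\cdot,I_s\cdot)$ is again invariant, and it is Hermitian for each $I_s$. We take for $\cH$ the orthogonal complement of $\cA E$ in this metric.

It remains to prove ii), which also provides the torsion-free connection required in i). As $D$, $X^h$ and $Y^h$ are $\HH^*$-invariant, formula \eqref{e:nabla} defines a connection on $M$. It is torsion-free because $\pi_*[X^h,Y^h]=[X,Y]$. If $J$ is a section of $\cQ$, there are functions $f_s$ on $U$ such that $(JY)^h=\sum_sf_sI_sY^h$ for all $Y$. Therefore
\[
(\nabla_XJ)Y=\pi_*\Big(\sum_s(X^hf_s)\,I_sY^h\Big),
\]
so $\nabla_XJ$ is a section of $\cQ$.
\end{proof}

We now replace the radial direction of a hyper-K\"ahler cone by the fiber of a circle bundle. The hypercomplex structure obtained in this way is the one of \cite{J,BGM,PPS}. What matters here is that equation \eqref{e:euler} survives.

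\begin{prop}\label{p:twist}
For every $b\ge0$ there is a compact simply connected hypercomplex cone $N$ of dimension eight, with second Betti number $b$, whose Euler field generates a free circle action. For $b=0$ one can take $N=SU(3)$, with the left translations acting by automorphisms.
\end{prop}

\begin{proof}
Let $S$ be a compact simply connected 3-Sasakian 7-manifold with $b_2(S)=b+1$, and let $P\to S$ be a principal circle bundle whose Euler class is primitive. The boundary map $\pi_2(S)=H_2(S,\Z)\to\pi_1(S^1)$ is then onto. By the homotopy sequence, $P$ is simply connected and $\pi_2(P)$ has rank $b$, so $b_2(P)=b$. Let $\xi$ be the generator of the circle action. Choose a connection form $\alpha$, with $\alpha(\xi)=1$, whose curvature $F$ is harmonic.

We pull back $(P,\alpha)$ to the circle bundle $W=\R_+\times P$ over the cone $C=\R_+\times S$, and denote horizontal lifts by a tilde. The complex structures of $C$ lift to endomorphisms $\tilde I_s$ of $\ker\alpha$, and
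\begin{equation}\label{e:bracket}
[\tilde X,\tilde Y]=\widetilde{[X,Y]}-F(X,Y)\,\xi,\qquad [\xi,\tilde X]=0 .
\end{equation}
By \eqref{e:F} and \eqref{e:bracket},
\begin{equation}\label{e:lift}
[\widetilde{cE},\tilde X]=\widetilde{[cE,X]},\qquad c\in\cA .
\end{equation}

Consider the vector field $Z=\tilde E-\xi$ on $W$. Each of its orbits meets $\{1\}\times P$ exactly once, and transversally. Hence its orbit space $N$ is diffeomorphic to $P$. Since $\alpha(Z)=-1$, the projection $W\to N$ maps $\ker\alpha$ isomorphically onto $TN$. From $[Z,\tilde X]=\widetilde{[E,X]}$ and $\mathcal L_EI_s=0$ we see that the flow of $Z$ preserves $\ker\alpha$ and the $\tilde I_s$. So the $\tilde I_s$ descend to an almost hypercomplex structure on $N$.

Fix $s$. The preimage in $TW\otimes\mathbb C$ of the $(1,0)$-bundle of $N$ is spanned by $Z$ and the lifts of the $(1,0)$ vector fields of $(C,I_s)$. For two such fields $X,Y$ we have $F(X,Y)=0$, and both $[X,Y]$ and $[E,X]$ are of type $(1,0)$. By \eqref{e:bracket} the preimage is involutive. Thus $N$ is hypercomplex.

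The fields $\widetilde{cE}$ commute with $Z$, so they descend to $N$. Their images are the fields $cE_N$, where $E_N$ is the image of $\tilde E$. By \eqref{e:lift}, the identities \eqref{e:rot} pass from $C$ to $N$, and Lemma \ref{l:crit} gives $DE_N=\Id$. Completeness is automatic because $N$ is compact. Under the identification $N=P$ we have $E_N=\xi$, which generates a free circle action.

For $b=0$ take $S=SU(3)/U(1)$ and $P=SU(3)$. The harmonic form $F$ is $SU(3)$-invariant, so after averaging we may assume that $\alpha$ is invariant too. The whole construction is then equivariant.
\end{proof}

\section{Compact manifolds with essential groups}

\subsection{Proof of Theorem \ref{t:main1}}
\begin{proof}
Put $k=n-1\ge2$, and let $N$ be given by Proposition \ref{p:twist}. The product
\[
U=N\times(\HH^k\setminus\{0\})
\]
is a hypercomplex cone of dimension $4n+4$. The group $\HH^*$ acts freely and properly on the second factor, hence on $U$. By Lemma \ref{l:quot}, $M=U/\HH^*$ is a quaternionic manifold of dimension $4n$.

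Each orbit of $\R_+\subset\HH^*$ meets $N\times S^{4k-1}$ exactly once. Therefore
\[
M=(N\times S^{4k-1})/Sp(1),
\]
and $M$ is compact. The action of $Sp(1)$ is free, and both $Sp(1)$ and $S^{4k-1}$ are 2-connected. So $\pi_1(M)=\pi_1(N)=0$ and $\pi_2(M)=\pi_2(N)$, which gives $b_2(M)=b$.

Projection to the second factor induces a fiber bundle
\[
q:M\to\HP^{k-1}
\]
with fiber $N$. As $N$ has a free circle action, its Euler characteristic is zero, and hence $\chi(M)=0$. On the other hand $\chi(\HP^n)=n+1$. By Section \ref{ss:quat}, the compact simply connected manifold $M$ is not flat, and neither is any non-empty open subset of it. This proves i).

The group $SL(k,\HH)$ acts on the second factor of $U$ by automorphisms, and hence on $M$ by quaternionic transformations. The map $q$ is equivariant, and the kernel of the action on $\HP^{k-1}$ is $\{\pm1\}$. This proves ii).

We turn to iii). Let $G\subset SL(k,\HH)$ have non-compact closure, and suppose that $G$ preserves a volume form on $M$. Integrating it over the fibers of $q$ gives a non-zero finite $G$-invariant measure $\mu$ on $\HP^{k-1}$ with a smooth density. Choose $g_m\in G$ with $\|g_m\|\to\infty$ such that $g_m/\|g_m\|$ converges to a matrix $A\ne0$. As real linear maps the $g_m$ have determinant one, so $A$ is singular. Hence $P(\ker A)$ and $P(\operatorname{im}A)$ are proper projective subspaces, and both have measure zero. For $x\notin P(\ker A)$ we have $g_mx\to Ax\in P(\operatorname{im}A)$. Let $f$ be the distance to $P(\operatorname{im}A)$ in some Riemannian metric. By invariance and dominated convergence,
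\[
0<\int f\,d\mu=\int f(g_mx)\,d\mu(x)\longrightarrow0 .
\]
This contradiction shows that $G$ is essential.

Next suppose that $G$ preserves a torsion-free connection with symmetric Ricci tensor. By the first Bianchi identity, the induced connection on $\Lambda^{4n}T^*M$ is flat. Since $M$ is simply connected, there is a parallel volume form, unique up to a constant factor. Each element of $G$ preserves the orientation and multiplies this form by a constant. The constant is one, because the total volume is finite. This contradicts the previous paragraph, and iii) follows.

Finally, for $N=SU(3)$ the group $SU(3)\times Sp(k)$ acts on $U$ by automorphisms. It is transitive on $N\times S^{4k-1}$, and hence on $M$.
\end{proof}

\subsection{An invariant connection}\label{ss:conn}
The group $\HH^*$ acts on $N$ through the compact group $S^1\times Sp(1)$, and $E_N$ has no zeros. As in the proof of Lemma \ref{l:quot}, the bundle $\cA E_N$ has a complement $\cH_N\subset TN$ which is invariant under $\cA$ and $\HH^*$. Then $\cH=\cH_N\oplus\HH^k$ is a complement of the vertical bundle of $U\to M$, and it is invariant under $SL(k,\HH)$ as well. So \eqref{e:nabla} is a quaternionic connection on $M$ preserved by $SL(k,\HH)$. By Theorem \ref{t:main1} iii), its Ricci tensor is not symmetric.

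\section{Zeros of quaternionic vector fields}

Theorem \ref{t:main2} rests on two lemmas about the curvature $R$ of the Obata connection of a hypercomplex cone $U$. Fix a point $u\in U$ and an integer $j\ge0$. Put $T=D^jR$, and let $\cT$ be the space of tensors on $T_uU$ of the same type as $T$. For $m\ge0$ we define the homogeneous polynomial map
\[
T_m:T_uU\to\cT,\qquad T_m(w)=(D^mT)_u(w,\dots,w).
\]
In particular $T_0=T(u)$. We write $\partial_E$ for the derivative on the vector space $T_uU$ in the constant direction $E(u)$.

\begin{lemma}\label{l:hom}
For all $m\ge0$ we have
\begin{equation}\label{e:hom}
\partial_ET_{m+1}=-(m+1)(m+j+2)\,T_m .
\end{equation}
\end{lemma}

\begin{proof}
Let $l\ge0$ and $K=D^lT$. This tensor has $l+j+3$ covariant indices and one contravariant index. It is invariant under the flow of $E$, since that flow preserves $D$. By \eqref{e:euler}, the equation $\mathcal L_EK=0$ reads
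\[
D_EK=-(l+j+2)K .
\]
Trivialize $TU$ by parallel transport along the geodesic $\tau\mapsto\exp_u(\tau w)$. By \eqref{e:euler} the Euler field along it is $E(u)+\tau w$. Differentiating the last identity $a$ times at $\tau=0$, we obtain
\[
(D^{a+1}K)_u(w,\dots,w,E)=-(a+l+j+2)\,(D^aK)_u(w,\dots,w).
\]
Now take $a+l=m$ and insert $w$ in the $l$ derivative slots of $K=D^lT$. It follows that $(D^{m+1}T)_u$, evaluated on $E$ in any one of its $m+1$ derivative slots and on $w$ in the others, equals $-(m+j+2)T_m(w)$. The sum of these $m+1$ terms is $\partial_ET_{m+1}(w)$.
\end{proof}

\begin{lemma}\label{l:key}
Let $Y$ be a vector field on $U$ which preserves $D$ and vanishes at $u$, and put $B=(DY)_u$. If $E(u)$ lies in the image of $B$, then $D$ is flat.
\end{lemma}

\begin{proof}
Let $Bv=E(u)$, and let $\beta$ be the endomorphism of $\cT$ induced by $B$. The flow of $Y$ fixes $u$, has differential $e^{\tau B}$ there, and preserves all covariant derivatives of $R$. Hence $T_m(e^{\tau B}w)=e^{\tau\beta}T_m(w)$. We differentiate at $\tau=0$, set $w=v$ and apply Lemma \ref{l:hom}. This gives
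\[
\beta T_0=0,\qquad \beta\big(T_{m+1}(v)\big)=-(m+1)(m+j+2)\,T_m(v).
\]
Thus, for every $m$, the tensor $\beta^m(T_m(v))$ is a non-zero multiple of $T_0$, while $\beta^{m+1}(T_m(v))=0$. For $m=\dim\cT$ the kernels of $\beta^m$ and $\beta^{m+1}$ coincide, so $T_0=0$.

Since $j$ was arbitrary, $R$ and all its covariant derivatives vanish at $u$. The connection $D$ is real analytic, so it is flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main2}]
Let $\pi:U\to M$ be the Swann bundle, let $\hat X$ be the lift of $X$, and choose $u\in\pi^{-1}(p)$. The vector $\hat X(u)$ is vertical, so it equals $cE(u)$ for some $c\in\cA$. The field $Y=\hat X-cE$ preserves $D$, vanishes at $u$ and projects to $X$. Put
\[
B=(DY)_u=(D\hat X)_u-c .
\]
By \eqref{e:lie}, $D\hat X$ commutes with $\cA$. Hence $[B,\cA]\subset\cA$ at $u$.

As $M$ is not flat, Lemma \ref{l:key} shows that $E(u)$ is not in the image of $B$. So there is a covector $\theta$ at $u$ with $\theta\circ B=0$ and $\theta(E)=1$. Define
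\[
\cH_u=\{w\in T_uU:\ \theta(aw)=0\ \text{ for all } a\in\cA\}.
\]
This subspace is $\cA$-invariant and has codimension at most four. It does not contain $E(u)$, and $\cA$ is a division algebra, so it meets $\cA E(u)$ only in zero. Thus $\cH_u$ is a complement of the vertical space. It is also $B$-invariant, because for $w\in\cH_u$ and $a\in\cA$ we have
\[
\theta(aBw)=\theta(Baw)+\theta([a,B]w)=0 .
\]

The flow of $Y$ sends $\exp_u(w)$ to $\exp_u(e^{\tau B}w)$. Hence the map $\pi\circ\exp_u$, restricted to a small ball in $\cH_u$, is a diffeomorphism onto a neighborhood $O$ of $p$ which carries the linear vector field $w\mapsto Bw$ to $X$. This proves that $X$ is linearizable at $p$.

Let $\Sigma$ be the image of this ball under $\exp_u$. It is a section of $\pi$ over $O$. Extend $\cH_u$ along $\Sigma$ by parallel transport along the radial geodesics, and then to $\pi^{-1}(O)$ by the action of $\HH^*$. If the ball is small, the result is a complement $\cH$ of the vertical bundle which is invariant under $\cA$ and $\HH^*$. The local flow of $Y$ preserves $\Sigma$ and $\cH|_\Sigma$. The local flow of $\hat X$ is the composition of this flow with the flow of $cE$, and it commutes with $\HH^*$. Therefore it preserves $\cH$, and $X$ preserves the quaternionic connection \eqref{e:nabla} on $O$.
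\end{proof}

\begin{proof}[Proof of Corollary \ref{c:HP}]
By Theorem \ref{t:main2} the manifold is flat. Being compact and simply connected, it is isomorphic to $\HP^n$ by Section \ref{ss:quat}.
\end{proof}

\end{document}
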